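# The Price of Pairwise Comparisons in Phylogeny Reconstruction: A Kesten–Stigum Barrier for Distance Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that distance-based methods can need far longer sequences than methods that use the whole alignment. Take any time-reversible model on a balanced tree with $n$ leaves whose branches have length $g$ above the Kesten–Stigum bound $g^*$, and let $\gamma=g/g^*-1$. We show that no function of the pairwise sequence comparisons recovers the tree from $k$ sites when $n^{1+\varepsilon}\le k\le n^{2\gamma-\varepsilon}$.

If $\gamma>1/2$ and ancestral states can be reconstructed at branch length $g$, then both exponents are optimal, while $O(\log n)$ sites suffice given the alignment. This happens in two-state models with $2\gamma$ arbitrarily close to $2$, and on larger alphabets with $\gamma$ arbitrarily large. For every model that permits ancestral reconstruction beyond $g^*$, we also give classes of trees on which all distance methods and all quartet methods need polynomially more sites than the best method.

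## 1 Introduction

A phylogeny records the order in which present-day species diverged. It is usually estimated from an alignment, which consists of one sequence of length $k$ for each of $n$ species. *Distance methods*, such as UPGMA and Neighbor-Joining, compress the alignment into a table of pairwise comparisons and then work with that table alone. *Holistic methods*, such as maximum likelihood, keep the whole alignment. The compression has long been suspected of wasting information [SHP88, Fel04].

Roch [Roc09] turned this suspicion into a quantitative question. Allow a distance method to be an arbitrary function of the pairwise comparisons. Must it then use substantially more sites than a holistic method? His results pointed the other way, and he raised the possibility that distance methods converge at the optimal rate. We show that in general they do not, and we determine the exponent of the loss on balanced trees.

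**Context.** With bounded branch lengths, distance methods recover the tree from polynomially many sites [ESSW99]. Much shorter sequences suffice below the Kesten–Stigum (KS) bound $g^*=\ln\sqrt2$, where linear functions of the leaves remain correlated with the root. In that zone, holistic methods need $O(\log n)$ sites [Mos04, DMR11, RS17]. Roch obtained polylogarithmic [Roc09] and then logarithmic [Roc10, Roc11] length with a distance method. These results assume balanced trees or discretized branch lengths.

For many models, nonlinear estimators recover information about the root beyond the KS bound [Mos01, Sly11]. Mossel, Roch and Sly [MRS11] used such an estimator to reconstruct balanced trees from $O(\log n)$ sites beyond $g^*$, for symmetric models with many states. This is the regime in which we separate the two classes of methods.

**Lower bounds for the exact distance matrix.** Earlier lower bounds for distance methods concern particular algorithms [LC06], or an oracle that hides long distances [KZZ03]. The work of Roch shows that oracle bounds do not carry over to the actual matrix. Pairwise comparisons can also fail to identify the tree when rates vary across sites [Ste09], but that obstruction is absent from the standard model. There the matrix is known not to be a sufficient statistic [Roc11], which by itself says nothing about rates.

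The difficulty is that the matrix consists of about $n^2$ exact integers, and these may encode nonlinear features of the sites. For $k\le cn$ they encode the entire alignment. We prove that for $k\ge n^{1+\varepsilon}$ they are, for deep branchings, essentially no more useful than linear estimators.

**Further related work.** The KS bound is the threshold for estimating a root from leaf counts [MP03] and from very noisy leaves [JM04]. It is also a barrier for low-degree polynomials [KM22, HM24]. Mossel [Mos16] used it to limit classifiers that pool data across leaves, whereas distance methods pool across sites. Local limit theorems for Gram matrices of uniform sign vectors go back to [dLL10]. We use none of these results, although Proposition 3 is modeled on the contraction phenomenon of [JM04].

### 1.1 Definitions

**Phylogenies.** The *height* of a vertex in a complete binary tree is the number of edges from it down to a leaf.

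**Definition 1 (Homogeneous Phylogenies).** Let $n=2^h$ with $h\ge2$. The class $\mathbb{HY}(g_1,\dots,g_h)$ consists of the complete binary trees with leaves labeled by $[n]$, in any order, in which every edge between heights $j-1$ and $j$ has length $g_j>0$. We write $\mathbb{HY}^g$ when all $g_j$ equal $g$.

These trees satisfy a molecular clock. A worst-case lower bound for them applies to every larger class.

**Model of sequence evolution.** We use the normalization of [Roc09].

**Definition 2 (GTR Model).** Let $\Phi=\{0,\dots,q-1\}$ with $q\ge2$. Let $Q$ be a rate matrix on $\Phi$ with positive off-diagonal entries, reversible with respect to $\pi$, whose second largest eigenvalue is $-1$. The state $\xi_v$ at the root is drawn from $\pi$, and an edge of length $\tau$ applies the channel $e^{\tau Q}$. The vector $x\in\Phi^n$ of leaf states is a *site*. The *alignment* consists of $k$ independent sites $x^1,\dots,x^k$.

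**Example 1 (Equal-Input Models).** Take $Q_{ss'}=\pi_{s'}$ for $s\ne s'$. An edge of length $\tau$ then copies the state with probability $e^{-\tau}$ and otherwise redraws it from $\pi$. This family contains all two-state models, the symmetric models (uniform $\pi$), and Felsenstein's F81 model of DNA.

**Definition 3 (Ancestral Reconstruction).** The pair $(Q,g)$ is *reconstructible* if there are two root states for which the leaf distributions on $\mathbb{HY}^g$ stay at total variation distance bounded away from $0$ as $h\to\infty$.

This distance is nonincreasing in $h$.

**Theorem 1 (Reconstruction Beyond the KS Bound [Mos01, Sly11]).** *For each $g<\ln2$, the two-state model is reconstructible at $g$ if $\min_s\pi_s$ is small enough. The symmetric model with $q\ge5$ is reconstructible at some $g>g^*$.*

The first statement extends to all equal-input models, by merging all states but the rarest.

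**Distance methods.** The case $r=2$ of the next definition is that of [Roc09].

**Definition 4 (Distance and Local Methods).** The *correlation matrix* of leaves $a,b$ is
$$\widehat F^{ab}_{ss'}=\frac1k\sum_{i=1}^k\mathbf 1\{x^i_a=s,\ x^i_b=s'\}.$$
A *distance method* sees the alignment only through these matrices. An *$r$-local method* sees only the empirical distributions of the states on sets of $r$ leaves. Quartet methods are $4$-local.

Methods may be randomized, may know $Q$, $k$ and the $g_j$, and may use unlimited computation. A method *solves* a class with length $k(n)$ if it outputs the unrooted labeled tree with probability tending to $1$, uniformly over the class. It *fails* if its success probability on a uniformly labeled tree tends to $0$.

### 1.2 Results

For $g>g^*$ we put $\gamma=g/g^*-1$, so that $(2e^{-2g})^h=n^{-\gamma}$.

**Theorem 2 (Main Result).** *Fix $Q$, $g>g^*$ and $\varepsilon>0$. Every distance method fails on $\mathbb{HY}^g$ when*
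$$n^{1+\varepsilon}\le k\le n^{2\gamma-\varepsilon}.$$
*For fixed $r$, every $r$-local method fails when $n^{6r}\le k\le n^{2\gamma-\varepsilon}$.*

The next theorem shows that neither exponent in the display can be improved.

**Theorem 3 (Three Regimes).** *Suppose that $(Q,g)$ is reconstructible and $g>\frac32g^*$. There are constants $c,C>0$ such that, on $\mathbb{HY}^g$ and for every fixed $\varepsilon>0$:*

| Sequence length | Holistic methods | Distance methods |
|---|---|---|
| $C\log n\le k\le cn$ | one solves | one solves |
| $n^{1+\varepsilon}\le k\le n^{2\gamma-\varepsilon}$ | one solves | **all fail** |
| $k\ge Cn^{2\gamma}\log n$ | one solves | one solves |

*The hypothesis holds for some two-state model for each value of $2\gamma$ in $(1,2)$. It holds for some GTR model for each value of $2\gamma>1$.*

Thus longer sequences can make the problem impossible for distance methods, which cannot discard sites after pooling them. The length beyond which reconstruction always succeeds is $O(\log n)$ for holistic methods and $n^{2\gamma+o(1)}$ for distance methods.

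One may instead ask for the shortest length at which a method works. The separation persists under that criterion, in every model where the KS bound is not tight.

**Theorem 4 (Separation at Every Length).** *Suppose that $(Q,g)$ is reconstructible and $g>g^*$. Fix $r\ge2$ and $\varepsilon>0$. There are a number $\beta>0$ and, for each $h$, a class $\mathbb{HY}(g_1,\dots,g_h)$ such that:*

1. *a holistic method solves the class with $k=O(n^\beta\log n)$;*
2. *no $r$-local method solves it with any $k\le n^{\beta+2\gamma-\varepsilon}$.*

*If $Q$ is an equal-input model, all $g_j$ can be taken in $\{g,Lg\}$ for a fixed integer $L$.*

In the last case the branch lengths are bounded and discretized, as in the $\Delta$-Branch Model of [Roc09].

The lower bounds are the contribution of this paper. The matching upper bounds adapt known arguments. They run in polynomial time, except for the distance method in the first row of Theorem 3, which uses exhaustive search. We leave open the range $cn<k<n^{1+\varepsilon}$, and we have not optimized the exponent $6r$.

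### 1.3 Proof Overview

**One site at a time.** We compare two trees that differ only near the root. Given a test $F$ of the pairwise counts, let $f(x)$ be its mean when one site equals $x$. It suffices to bound the difference between the means of $f$ under the two trees, and to multiply by $k$. Symmetry among the sites gives $\operatorname{Var}f\le1/k$. We must also exclude the possibility that $f$ resembles a good nonlinear root estimator.

**Smoothness.** The other sites act as noise. For $k\ge n^{1+\varepsilon}$, we show that the law of the counts is as insensitive to shifts as a Gaussian with variance of order $k$ in each pairwise count. For the counts involving a single leaf, Fourier duality reduces this to a regression problem with $O(n)$ unknowns. A self-improving inequality then extends it to all leaves.

**Contraction.** Smoothness forces the high-order differences of $f$ to be small. For such a function, differences of order $d$ shrink by a factor $(2e^{-2g})^{d/2}$ per level as we average up the tree. The topology enters at order two. The resulting bound is about $k\cdot k^{-1/2}\cdot n^{-\gamma}$.

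### 1.4 Organization

Section 2 develops the smoothness estimate, and Section 3 derives the lower bound. Section 4 gives the upper bounds. Appendix A treats $r$-local methods, and Appendix B contains the proofs.

Constants $c,C>0$ may change from line to line. They depend on fixed parameters, such as $Q$, $\varepsilon$ and orders of differences, but never on $n$ or on the number of sites.

## 2 Smoothness of the Distance Matrix

No tree is involved in this section. We use only the randomness of the pendant edges.

**Definition 5 (Noisy Distribution).** A distribution $\mu$ on $\Phi^n$ is *$p$-noisy* if a sample $x$ can be generated as follows. Draw $x^\circ\in\Phi^n$ from some distribution. Independently draw i.i.d. labels $J_a\in\Phi\cup\{*\}$ with $\mathbb P[J_a=s]=p>0$ for each $s\in\Phi$. Set $x_a=x^\circ_a$ if $J_a=*$, and $x_a=J_a$ otherwise.

A GTR leaf distribution is $p$-noisy whenever $p$ is less than every entry of every pendant transition matrix. Throughout this section, sites are drawn from a $p$-noisy $\mu$.

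### 2.1 Counts and Differences

A *coordinate* is a pair $\alpha=(a,s)$ with $a\in[n]$ and $s\neq0$. We write $x_\alpha=\mathbf 1\{x_a=s\}$. An *entry* is a set of one or two coordinates on distinct leaves, and it *touches* those leaves. Let $\mathcal E$ be the set of entries, and define
$$\phi(x)=\Big(\prod_{\alpha\in e}x_\alpha\Big)_{e\in\mathcal E},\qquad S_m=\sum_{i=1}^m\phi(x^i)\in\mathbb Z^{\mathcal E}.$$
Given $k$, the vector $S_k$ and the correlation matrices determine each other.

We identify entries with unit vectors of $\mathbb Z^{\mathcal E}$. A *signed entry* is $\pm e$, and a set of signed entries is identified with its sum. Give $\pm e$ the weight $\omega(\pm e)=n$ if $e$ has one coordinate, and weight $1$ if it has two. For a set $z$ of signed entries, let $|z|_\omega$ be the sum of the weights and $\omega(z)$ their product. Then
$$\sum_{B\subseteq z,\ |B|=j}\omega(B)\le|z|_\omega^j.\tag{1}$$

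Write $x^{a\to s}$ for $x$ with the state of $a$ replaced by $s$. For $\alpha=(a,s)$, let $\mathrm{row}_\alpha(x)$ consist of $\{\alpha\}$ and all entries $\{\alpha,\beta\}$ with $x_\beta=1$. It does not depend on $x_a$, and
$$\phi(x^{a\to s})=\phi(x^{a\to0})+\mathrm{row}_\alpha(x),\qquad|\mathrm{row}_\alpha(x)|_\omega\le2n.$$

Functions $F$ on $\mathbb Z^{\mathcal E}$ are bounded and take values in a finite-dimensional Euclidean space. Define
$$P_mF(G)=\mathbb E\,F(G+S_m),\qquad\partial_eF(G)=F(G+e)-F(G),\qquad\partial_B=\prod_{e\in B}\partial_e.$$
For $V\subseteq[n]$, let $\nabla_VF$ be the vector-valued function with components $\partial_eF/\sqrt{\omega(e)}$, where $e$ ranges over the signed entries touching $V$. We write $\nabla=\nabla_{[n]}$. All these operators commute.

**Lemma 1 (Discrete Taylor Formula).** *If $z$ is a set of signed entries touching $V$, then for every $D\ge1$,*
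$$\Big\|u(G+z)-\sum_{B\subseteq z,\ |B|<D}\partial_Bu(G)\Big\|\le2|z|_\omega^{D/2}\,\|\nabla_V^Du\|_\infty.$$

The next bound is a standard consequence of the Hoeffding decomposition; see [DKS01]. For a random vector, $\operatorname{Var}Y$ means $\mathbb E\|Y-\mathbb EY\|^2$.

**Lemma 2 (Symmetry of Sites).** *For $x\sim\mu$, we have $\operatorname{Var}[P_mF(\phi(x))]\le\|F\|_\infty^2/(m+1)$.*

### 2.2 Shifting the Counts of One Leaf

A lattice distribution is smooth when the dual phases can be estimated accurately. This idea comes from quantum estimation theory [Hol82], and a related duality underlies Regev's reduction for lattice problems [Reg09]. We prove the classical form that we need.

Fix $v_1,\dots,v_m\in\mathbb Z^N$. In the *phase experiment*, $t$ is uniform on $(\mathbb R/2\pi\mathbb Z)^N$. Given $t$, we observe independent fourth roots of unity $\zeta_1,\dots,\zeta_m$ with
$$\mathbb P[\zeta_i=\zeta\mid t]=\tfrac18\big|1+\bar\zeta e^{\mathrm i\langle t,v_i\rangle}\big|^2.$$
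In particular, $\mathbb E[\zeta_i\mid t]=\frac12e^{\mathrm i\langle t,v_i\rangle}$.

**Lemma 3 (Phase Duality).** *Let $R=\sum_iy_iv_i$, where the $y_i\in\{0,1\}$ are independent fair coins. Let $\hat t$ be any function of the observations, and put $\lambda=t-\hat t$. There is a function $\psi:\mathbb Z^N\to\mathbb C^{4^m}$ such that $\|\psi(G)\|^2=\mathbb P[R=G]$ and, for all finitely supported complex $(w_z)$,*
$$\sum_G\Big\|\sum_zw_z\big(\psi(G-z)-\psi(G)\big)\Big\|^2=\mathbb E\Big|\sum_zw_z\big(e^{\mathrm i\langle\lambda,z\rangle}-1\big)\Big|^2.$$

**Lemma 4 (Smoothness: One Leaf).** *If $m\ge n^{1+\varepsilon}$, then $\|\nabla_{\{a\}}P_mF\|_\infty\le Cm^{-1/2}\|F\|_\infty$ for every leaf $a$.*

### 2.3 Shifting All Counts

Summing Lemma 4 over the leaves would lose a factor $\sqrt n$. The following estimate removes that loss.

**Proposition 1 (Smoothness: All Leaves).** *If $m\ge n^{1+\varepsilon}$, then*
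$$\|\nabla P_mF\|_\infty\le Cm^{-1/2}\|F\|_\infty,$$
*where $C$ depends only on $q$, $p$ and $\varepsilon$.*

## 3 Distinguishing Homogeneous Trees

### 3.1 The Influence of One Site

Let $f$ be a real function of the states on a finite set of vertices. For a subset $U$ and $y\in\Phi^U$, define
$$\Delta_U^yf(x)=\sum_{W\subseteq U}(-1)^{|U\setminus W|}f(x^{W\to y}),\qquad\|\Delta^df(x)\|^2=\sum_{|U|=d}\ \sum_{y\in\Phi^U}\big(\Delta^y_Uf(x)\big)^2.$$
Here $x^{W\to y}$ agrees with $y$ on $W$ and with $x$ elsewhere. Changing one vertex at a time gives Newton's formula:
$$\Big|f(x^{B\to y})-\sum_{W\subseteq B,\ |W|<D}\Delta_W^yf(x)\Big|\le|B|^D\max_{x'}\|\Delta^Df(x')\|.\tag{2}$$
Indeed, the remainder is a sum of $\binom{|B|}{D}$ differences of order $D$ at intermediate configurations.

**Proposition 2 (Influence of a Site).** *Let $\mu$ be $p$-noisy, $k\ge n^{1+\varepsilon}$ and $|F|\le1$. Put $f(x)=P_{k-1}F(\phi(x))$. There is $c>0$, independent of $d$, such that for all $d\ge1$,*
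$$\max_x\|\Delta^df(x)\|\le C_dk^{-cd},\qquad\mathbb E\|\Delta^df(x)\|^2\le C_d/k.$$

### 3.2 Contraction Along the Tree

Fix $M$ and $\bar g$. Consider $M$ complete binary trees of height $H\ge1$, with $n$ leaves in total. The edges between heights $j-1$ and $j$ have length $g_j\in[g^*,\bar g]$. Put
$$\Theta=\prod_{j=1}^H2e^{-2g_j}.$$
For a distribution $\kappa$ on $\Phi^M$, let $\mu_\kappa$ be the leaf distribution obtained by drawing the root states from $\kappa$ and evolving under $Q$. It is $p$-noisy, with $p$ depending only on $Q$ and $\bar g$.

**Proposition 3 (Contraction).** *Let $k\ge n$, $c>0$ and $A\in[1/k,1]$. Suppose that, for every $d\ge1$:*

- [Uniform Bound] $\ \max_x\|\Delta^df(x)\|\le C_dk^{-cd}$;
- [Mean-Square Bound] $\ (\mathbb E_{\mu_\kappa}\|\Delta^df\|^2)^{1/2}\le C_dAk^{-cd}$.

*Let $\bar f$ be the conditional mean of $f$ given the root states. Then $(\mathbb E_\kappa\|\Delta^d\bar f\|^2)^{1/2}\le C'_dA\Theta^{d/2}$ for every $d\ge1$.*

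### 3.3 Comparing Two Trees

All our lower bounds rest on the following inequality.

**Theorem 5 (Comparison of Distance Matrices).** *Let $\kappa,\kappa'$ have the same one-dimensional marginals, and let $k\ge n^{1+\varepsilon}$. The total variation distance between the laws of $S_k$ under $\mu_\kappa$ and $\mu_{\kappa'}$ is at most*
$$C\,k^{1/2+\varepsilon}\,\Theta\,\|\kappa-\kappa'\|_1.$$

## 4 Reconstructing Homogeneous Trees

### 4.1 Cherry Picking

We use level-by-level reconstruction, as in [Mos04, Roc09, MRS11]. For $0\le j\le h-2$, let $T_j$ be a real function of the leaf states of a subtree of height $j$, invariant under its automorphisms. Put $\nu_j(s)=\mathbb E[T_j\mid\text{root state }s]$.

**Algorithm.** For $j=0,\dots,h-2$, evaluate $T_j$ at every site on each subtree found so far. Pair each subtree with the other subtree that maximizes the empirical mean of the product of their values. Finally, join the last two subtrees.

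**Lemma 5 (Cherry Picking).** *Suppose that $g_j\le\bar g$ and $\mathbb E\exp(T_j^2/K)\le2$ for all $j$, with $\bar g$ and $K$ fixed. Put $\delta=\min_j\big(\min(g_{j+2},1)\operatorname{Var}_\pi\nu_j\big)$. The algorithm solves $\mathbb{HY}(g_1,\dots,g_h)$ when $k\ge C\delta^{-2}\log n$.*

**Lemma 6 (Averaging).** *Let $T$ be a function of the leaves of a subtree of height $j_0$, with $|T|\le C$, whose conditional mean $\nu$ satisfies $Q\nu=-\nu$. Suppose that the edges between heights $j_0$ and $j$ have a fixed length $g'>g^*$. Let $T_j=2^{-(j-j_0)/2}\sum T$, summed over the subtrees of height $j_0$. Then $\nu_j=(\sqrt2e^{-g'})^{j-j_0}\nu$, and $\mathbb E\exp(T_j^2/K)\le2$ for some $K$ independent of $j$ and $j_0$.*

### 4.2 Short Sequences and Large Alphabets

The next lemma is a variant of Odlyzko's theorem on spans of random sign vectors [Odl88]. For related uniqueness results on binary factorizations, see [KT21].

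**Lemma 7 (Short Sequences).** *There is $c=c(q,p)>0$ such that the following holds for $k\le cn$ sites from any $p$-noisy distribution. With probability $1-o(1)$, a fixed rule recovers the alignment, up to the order of its sites, from the correlation matrices.*

The last lemma uses codes to beat the second eigenvalue, an idea found in [MP03].

**Lemma 8 (Large Alphabets).** *For every $g>0$ there is a GTR matrix $Q$ such that $(Q,g)$ is reconstructible.*

Theorems 2–4 are assembled from these statements at the end of Appendix B.

## A Extending to Local Methods

Fix $r\ge2$. Redefine an entry to be a set of between $1$ and $r$ coordinates on distinct leaves, and give every entry weight $1$. Define $\phi$, $S_m$ and $\nabla$ as before. An $r$-local method is then a function of $S_k$. Lemmas 1 and 2 hold unchanged, and an entropy count replaces Proposition 1.

**Proposition 4 (Local Counts).** *With these definitions, for $m\ge2$,*
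$$\|\nabla P_mF\|_\infty^2\le C\,\frac{n^{4r}\log m}{m}\,\|F\|_\infty^2.$$
*Moreover, Proposition 2 and Theorem 5 hold whenever $k\ge n^{6r}$.*

## B Proofs

In Lemma 4, Propositions 1–3 and Theorem 5, the number of sites is at least $n$. The bounds are trivial when that number is bounded, so we assume it is large. We use the following form of Bessel's inequality. If vectors $\psi_e$ in a Hilbert space satisfy $\|\sum_ew_e\psi_e\|^2\le K\|w\|^2$ for all $w$, then $\sum_e|\langle Y,\psi_e\rangle|^2\le K\|Y\|^2$ for all $Y$.

**Proof of Lemma 1:** Let $z^t$ contain each element of $z$ independently with probability $t$. Put
$$U(t)=\mathbb E\,u(G+z^t)=\prod_{e\in z}(1+t\partial_e)\,u(G).$$
Then
$$U^{(j)}(t)=j!\sum_{B\subseteq z,\ |B|=j}\mathbb E\,\partial_Bu\big(G+(z^t\setminus B)\big).$$
The set $z^t\setminus B$ has the law of $z^t$ conditioned on an event of probability $(1-t)^{|B|}$. By Cauchy–Schwarz and (1),
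$$\|U^{(D)}(t)\|\le D!\,|z|_\omega^{D/2}(1-t)^{-D/2}\|\nabla_V^Du\|_\infty.$$
Apply Taylor's theorem with integral remainder, and note that $D\int_0^1(1-t)^{D/2-1}dt=2$. ∎

**Proof of Lemma 2:** Consider the variables $\mathbb E[F(S_{m+1})\mid x^i]-\mathbb EF(S_{m+1})$ for $i\le m+1$. They have equal norms, and they are the projections of $F(S_{m+1})$ on mutually orthogonal subspaces. ∎

**Proof of Lemma 3:** Index the components of $\psi$ by $\zeta=(\zeta_1,\dots,\zeta_m)$, and set
$$\psi(G)_\zeta=8^{-m/2}\,e^{\mathrm i\langle\hat t(\zeta),G\rangle}\sum_{y:\ \sum y_iv_i=G}\ \prod_i\bar\zeta_i^{\,y_i}.$$
Distinct monomials in $\zeta$ are orthogonal. Hence $\|\psi(G)\|^2=8^{-m}4^m\,\#\{y:\sum y_iv_i=G\}=\mathbb P[R=G]$. Moreover,
$$\sum_G\psi(G)_\zeta\,e^{\mathrm i\langle\lambda,G\rangle}=8^{-m/2}\prod_i\big(1+\bar\zeta_ie^{\mathrm i\langle\lambda+\hat t(\zeta),v_i\rangle}\big).$$
The squared modulus of the right side is the joint density of $(\zeta,\lambda)$. Parseval's identity gives the claim. ∎

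**Proof of Lemma 4:** Assume $\|F\|_\infty\le1$. It suffices to treat the entries containing one coordinate $\alpha=(a,s)$.

Call a site *active* if $J_a\in\{0,s\}$. Let $\mathcal I$ record, for every site, the vector $x^\circ$, the labels $J_b$ with $b\ne a$, whether the site is active, and $J_a$ if it is not. Given $\mathcal I$, the vector $S_m$ is a constant plus $\sum_iy_iv_i$. Here the $y_i$ are fair coins, $v_i=\mathrm{row}_\alpha(x^i)$ at active sites, and $v_i=0$ at the others.

Run the phase experiment on the lattice spanned by the entries containing $\alpha$. Our estimator will depend on $\mathcal I$. Write $t_\alpha$ for the phase of $\{\alpha\}$ and $t_\beta$ for that of $\{\alpha,\beta\}$.

Put $Z_i=\zeta_i/p$ at active sites and $Z_i=0$ at the others. Given $t$, the sites together with their $Z_i$ are i.i.d. Since a site is active with probability $2p$, the mean of $Z$ given $t$, $x^\circ$ and $(J_b)_{b\ne a}$ is $e^{\mathrm i\langle t,\mathrm{row}_\alpha(x)\rangle}$. Split the sites into three batches of nearly equal size.

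*Step 1: A rough estimate.* Take a grid in the torus of mesh at most $p/(16n)$, with at most $(Cn)^{qn}$ points. Let $t^1$ maximize, over grid points $t'$, the first-batch mean of $\operatorname{Re}(Ze^{-\mathrm i\langle t',\mathrm{row}_\alpha(x)\rangle})$.

By Hoeffding's inequality, all these means are within $p/16$ of their expectations, except with probability $2(Cn)^{qn}e^{-cm}\le C/m^2$. Some grid point has expectation at least $1-p/8$. Outside the exceptional event, therefore,
$$\mathbb E_x\big[1-\cos\langle t-t^1,\mathrm{row}_\alpha(x)\rangle\big]\le p/4.\tag{3}$$

*Step 2: The phases $t_\beta$.* Condition on $t$ and on a value of $t^1$ satisfying (3). For $b\ne a$ and $s'\in\Phi$, define
$$W=Ze^{-\mathrm i\langle t^1,\mathrm{row}_\alpha(x)\rangle},\qquad A_{b,s'}=p^{-1}\,\mathbb E[W\mathbf 1\{J_b=s'\}].$$
By (3), $\operatorname{Re}A_{b,s'}\ge3/4$. For $\beta=(b,s')$ with $s'\neq0$, independence of $J_b$ gives
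$$A_\beta=\vartheta_\beta A_{b,0},\qquad\text{where }\vartheta_\beta=e^{\mathrm i(t_\beta-t^1_\beta)}.$$

Given $x^\circ$, the leaves are independent and take each state with probability at least $p$. Also $|1+\vartheta|\le2-|1-\vartheta|^2/4$ when $|\vartheta|=1$. Hence
$$\tfrac12\le|\mathbb EW|\le\prod_{b\ne a}\Big(1-\tfrac p4\max_{s'\ne0}|1-\vartheta_{b,s'}|^2\Big),$$
which implies $\sum_\beta|1-\vartheta_\beta|^2\le C$.

Let $\hat A_{b,s'}=A_{b,s'}+\delta_{b,s'}$ be the corresponding second-batch means, so that $\mathbb E|\delta_{b,s'}|^4\le C/m^2$. Set
$$\hat t_\beta=t^1_\beta+\arg\hat A_\beta-\arg\hat A_{b,0}.$$
The error $\lambda_\beta=t_\beta-\hat t_\beta$, represented in $(-\pi,\pi]$, satisfies
$$\lambda_\beta=-\operatorname{Im}\Big(\frac{\delta_\beta}{A_\beta}-\frac{\delta_{b,0}}{A_{b,0}}\Big)+O\big(|\delta_\beta|^2+|\delta_{b,0}|^2\big).$$
This is a Taylor expansion when both $\delta$'s are at most $1/4$ in modulus, and it is trivial otherwise.

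For real $w$, the linear part of $\sum_\beta w_\beta\lambda_\beta$ is the centered second-batch mean of $-\operatorname{Im}(WY)$, where
$$Y=\frac1p\sum_{\beta=(b,s')}w_\beta\Big(\frac{\mathbf 1\{J_b=s'\}}{A_\beta}-\frac{\mathbf 1\{J_b=0\}}{A_{b,0}}\Big).$$
Terms on different leaves are independent, so $\operatorname{Var}Y\le C\|w\|^2$. Also $|\mathbb EY|\le C\sum_\beta|w_\beta||1-\vartheta_\beta|\le C\|w\|$. Since $W$ is bounded, the linear part has mean square at most $C\|w\|^2/m$.

The quadratic part has mean square at most $Cn\|w\|^2/m^2$, and the exceptional event of Step 1 contributes at most the same amount. Thus, unconditionally,
$$\mathbb E\Big(\sum_\beta w_\beta\lambda_\beta\Big)^2\le\frac{C\|w\|^2}{m},\qquad\mathbb E\lambda_\beta^4\le\frac C{m^2}.\tag{4}$$

*Step 3: The phase $t_\alpha$.* Let $\hat t_\alpha$ be the argument of the third-batch mean of $Z\exp(-\mathrm i\sum_\beta\hat t_\beta x_\beta)$. Given $t$ and the first two batches, this mean has expectation $e^{\mathrm it_\alpha}\mathbb E_x\exp(\mathrm i\sum_\beta\lambda_\beta x_\beta)$.

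By (4) with $w=(x_\beta)$, that expectation is within $C\sqrt{n/m}$ of $e^{\mathrm it_\alpha}$ in $L^2$. The sampling error is at most $C/\sqrt m$ in $L^2$. Hence $\mathbb E|e^{\mathrm i\lambda_\alpha}-1|^2\le Cn/m$.

*Step 4: Conclusion.* Apply Lemma 3 for each value of $\mathcal I$, and put $\psi_e=\psi(\cdot-e)-\psi$. Inner products now include summation over the lattice and expectation over $\mathcal I$, so $\|\psi\|=1$. By (4) and $e^{\pm\mathrm i\lambda}-1=\pm\mathrm i\lambda+O(\lambda^2)$, the signed entries $e=\pm\{\alpha,\beta\}$ satisfy
$$\Big\|\sum_ew_e\psi_e\Big\|^2\le C\|w\|^2/m.$$
By Step 3, $\|\psi_{\pm\{\alpha\}}\|^2\le Cn/m$.

Fix $G$. For a suitable $\mathcal I$-dependent translate $\tilde F$ of $F$, each component $l$ satisfies
$$\partial_eP_mF_l(G)=2\operatorname{Re}\langle\tilde F_l\psi,\psi_e\rangle+\langle\tilde F_l\psi_e,\psi_e\rangle.$$
Sum the squares over $l$ and over $e=\pm\{\alpha,\beta\}$. By Bessel's inequality, the first terms contribute at most $(C/m)\sum_l\|\tilde F_l\psi\|^2\le C/m$. The second terms contribute at most $C\sum_e\|\psi_e\|^4\le Cn/m^2\le C/m$.

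For $e=\pm\{\alpha\}$, the same identity gives $\|\partial_eP_mF(G)\|^2\le Cn/m$, and this is divided by the weight $n$. ∎

**Proof of Proposition 1:** Let $\sigma(V,m)$ be the least constant such that $\|\nabla_VP_mF\|_\infty\le\sigma(V,m)\|F\|_\infty$ for all $F$. It is nonincreasing in $m$, and its square is subadditive in $V$. Since $F$ may be vector-valued, iteration gives
$$\|\nabla_V^jP_{jm}F\|_\infty\le\sigma(V,m)^j\|F\|_\infty.\tag{5}$$

*Claim.* Let $m\ge n^{1+\varepsilon}$ and let $L$ be a constant. If $\sigma=\sigma(V,Lm)$ satisfies $\sigma^2\le Cn^{\varepsilon/2}/m$, then $\sigma(V,L'm)^2\le C'/m$ for constants $L',C'$.

The claim implies the proposition as follows. Start from Lemma 4. Use subadditivity to enlarge the sets $V$ by a factor $\lceil n^{\varepsilon/2}\rceil$, and apply the claim to restore the bound $C/m$. After $\lceil2/\varepsilon\rceil$ rounds, $\sigma([n],L''m)^2\le C/m$ for a constant $L''$. Finally, apply this conclusion with $\varepsilon/2$ and $\lfloor m/L''\rfloor$ in place of $\varepsilon$ and $m$.

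We now prove the claim. Its hypothesis gives
$$n\sigma^2\le Cm^{-c},\qquad n\sigma^4\le C/m.$$
Fix $D\ge2$ with $(n\sigma^2)^{D/2}\le Cm^{-2}$. Let $\|F\|_\infty\le1$, $u=P_{(DL+1)m}F$ and $\bar u=P_1u$. For $1\le j\le D$, both $\nabla_V^ju$ and $\nabla_V^j\bar u$ are bounded by $\sigma^j$. By (5) and Lemma 2,
$$\mathbb E\|\nabla_V^ju(\phi(x))-\nabla_V^j\bar u(0)\|^2\le\sigma^{2j}/m.\tag{6}$$

Every use of Lemma 1 below has remainder $O(m^{-2})$. The squares of $O(n^2)$ such remainders sum to $O(1/m)$, so we absorb them. The index $\alpha=(a,s)$ ranges over coordinates on $V$, and $\beta=(b,s')$ over coordinates with $b\ne a$.

*Step 1: Separating a row from the rest of its site.* Define
$$K_\alpha(x)=\bar u(\mathrm{row}_\alpha(x))-\bar u(0),\qquad E_\alpha(x)=u(\phi(x)+\mathrm{row}_\alpha(x))-u(\phi(x))-K_\alpha(x).$$
By Lemma 1, up to the remainder,
$$E_\alpha(x)=\sum_{B\subseteq\mathrm{row}_\alpha(x),\ 1\le|B|<D}\big(\partial_Bu(\phi(x))-\partial_B\bar u(0)\big).$$
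A nonempty $B$ lies in at most two rows. Cauchy–Schwarz, (1) and (6) give
$$\sum_\alpha\mathbb E\|E_\alpha\|^2\le\frac Cm\Big(1+\sum_{j=1}^{D-1}(n\sigma^2)^j\Big)\le\frac Cm.\tag{7}$$

*Step 2: Integration by parts.* Put $\chi_\alpha=(\mathbf 1\{J_a=s\}-\mathbf 1\{J_a=0\})/p$, and define $\chi_\beta$ likewise. These variables are bounded and centered, and they are independent on different leaves. Bessel's inequality therefore applies, with a constant $K$, to each of the families $(\chi_\beta)$ and $(\chi_\alpha\chi_\beta)$.

Let $f(x)=u(\phi(x))$. By Lemma 2, $\operatorname{Var}f\le1/m$, so
$$\sum_\alpha\|\mathbb E[\chi_\alpha f]\|^2+\sum_{\alpha,\beta}\|\mathbb E[\chi_\alpha\chi_\beta f]\|^2\le C/m.$$
On the event $J_a=0$, we have $K_\alpha+E_\alpha=f(x^{a\to s})-f(x^{a\to0})$. Also, $K_\alpha$ does not depend on $J_a$. Thus
$$\mathbb E[\chi_\alpha\chi_\beta f]=\mathbb E[\chi_\beta K_\alpha]+p^{-1}\mathbb E[\chi_\beta\mathbf 1\{J_a=0\}E_\alpha],$$
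and the same identity holds with $\chi_\beta$ omitted. Apply Bessel's inequality in $\beta$ to the last term, and use (7). We obtain
$$\sum_\alpha\|\mathbb EK_\alpha\|^2+\sum_{\alpha,\beta}\|\mathbb E[\chi_\beta K_\alpha]\|^2\le C/m.\tag{8}$$

*Step 3: Recovering the gradient.* By the definition of $\chi_\beta$,
$$\mathbb E[\chi_\beta K_\alpha]=\mathbb E\,\partial_{\{\alpha,\beta\}}\bar u\big(\mathrm{row}_\alpha(x^{b\to0})\big).$$
Expand the right side around $0$ by Lemma 1. The leading term is $\partial_{\{\alpha,\beta\}}\bar u(0)$. By Cauchy–Schwarz and (1), the other terms have squared norms summing over $\alpha,\beta$ to at most $C\sum_{j=1}^{D-1}n^j\sigma^{2j+2}\le Cn\sigma^4\le C/m$. With (8), this gives
$$\sum_{\alpha,\beta}\|\partial_{\{\alpha,\beta\}}\bar u(0)\|^2\le C/m.$$

In the same way,
$$\mathbb EK_\alpha=\partial_{\{\alpha\}}\bar u(0)+\sum_\beta\mathbb E[x_\beta]\,\partial_{\{\alpha,\beta\}}\bar u(0)+R_\alpha,\qquad\sum_\alpha\|R_\alpha\|^2\le Cn^2\sigma^4+C/m.$$
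By (8) and Cauchy–Schwarz, it follows that $n^{-1}\sum_\alpha\|\partial_{\{\alpha\}}\bar u(0)\|^2\le C/m$.

For negative entries, use the identity $\partial_{-e}=-\partial_e-\partial_e\partial_{-e}$. Its second term contributes at most $n\sigma^4$ to the weighted sum of squares. Hence $\|\nabla_V\bar u(0)\|^2\le C/m$. Translating $F$ gives the same bound at every point, which proves the claim with $L'=DL+2$. ∎

**Proof of Proposition 2:** Put $u=P_{k-1}F$. Proposition 1, applied with $\varepsilon/2$, and (5) give $\|\nabla^ju\|_\infty^2\le C_jk^{-j}$ for every fixed $j$.

Fix $x$, a set $U$ of size $d$, and $y\in\Phi^U$. For $W\subseteq U$, the vector $z_W=\phi(x^{W\to y})-\phi(x)$ is a set of signed entries with $|z_W|_\omega\le4dn$. By Lemma 1,
$$\Delta_U^yf(x)=\sum_{|B|<D}c_B\,\partial_Bu(\phi(x))+O\big((n/k)^{D/2}\big),\qquad c_B=\sum_{W\subseteq U}(-1)^{|U\setminus W|}\mathbf 1\{B\subseteq z_W\}.$$
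If $B$ does not touch some $a\in U$, the indicator does not depend on whether $a\in W$, and so $c_B=0$. Thus $c_B\ne0$ forces $B$ to touch all of $U$. In particular, $|B|\ge d/2$, and each $B$ contributes to a bounded number of pairs $(U,y)$.

By (1), $\sum_{|B|=j}c_B^2\,\omega(B)\le Cn^j$. Cauchy–Schwarz now gives
$$\|\Delta^df(x)\|^2\le C\sum_{d/2\le j<D}(n/k)^j+Cn^d(n/k)^D.\tag{9}$$
Since $n/k\le k^{-\varepsilon/(1+\varepsilon)}$, taking $D$ large proves the first bound.

For the second, condition on $x^\circ$, so that the leaves are independent. Let $f=\sum_If_I$ be the Hoeffding decomposition, indexed by sets $I$ of leaves. If $y$ is an independent resample of $x_U$, then
$$\mathbb E\big[(\Delta^y_Uf(x))^2\mid x^\circ\big]=2^d\sum_{I\supseteq U}\|f_I\|_2^2.$$
Each value of $y$ has probability between $p^d$ and $1$. So, up to constant factors, $\mathbb E[\|\Delta^df\|^2\mid x^\circ]$ equals $\sum_I\binom{|I|}d\|f_I\|_2^2$.

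For $D>d$, we have $\binom id\le2^D\big(\mathbf 1\{i\ge1\}+\binom iD\big)$. Therefore
$$\mathbb E\|\Delta^df\|^2\le C\big(\operatorname{Var}f+\mathbb E\|\Delta^Df\|^2\big).$$
The first term is at most $1/k$ by Lemma 2. The second is at most $C/k$ for large $D$, by the first bound. ∎

**Proof of Proposition 3:** Let $\eta_0=k^{-c}$, and let $\ell_0$ be the largest integer with $(\sqrt2e^{\bar g})^{\ell_0}\le\eta_0^{-1/2}$. Cut the forest into layers of at most $\ell_0$ levels. Since $\ell_0$ is of order $\log k$ and $k\ge n$, a bounded number of layers suffices.

Consider a layer with $\ell$ levels. Let $\rho$ be the product of $\sqrt2e^{-g_j}$ over its levels, and put $K=2^\ell/\rho$. Then $\rho\le1$ and $K\le\eta_0^{-1/2}$.

Let $f$ now denote a function of the states $X$ at the bottom of the layer. Let $f'(x')=\mathbb E[f(X)\mid x']$, where $x'$ denotes the states at its top. Suppose that, for some $\eta\le\eta_0$ and all $d\ge1$,
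$$\max\|\Delta^df\|\le C_d\eta^d,\qquad(\mathbb E\|\Delta^df\|^2)^{1/2}\le C_dA\eta^d.\tag{10}$$
We show that $f'$ satisfies (10) with $\rho\eta$ in place of $\eta$, and with new constants. This proves the proposition, because the product of the factors $\rho$ over all layers is $\Theta^{1/2}$.

Fix $x'$, a set $U$ of $d$ top vertices, and $y'\in\Phi^U$. Let $B_v$ be the set of $2^\ell$ bottom vertices below $v$, and let $B=\bigcup_{v\in U}B_v$. For $U'\subseteq U$,
$$f'\big((x')^{U'\to y'}\big)=\mathbb E f(X^{B\to Y}),$$
where $X$ is drawn given $x'$, and $Y$ is drawn independently given $(x')^{U'\to y'}$. Expand around $X$ by (2), and take the alternating sum over $U'$. This gives
$$\Delta_U^{y'}f'(x')=\sum_{W\subseteq B,\ |W|<D}\ \sum_{y\in\Phi^W}c(W,y)\,\mathbb E[\Delta_W^yf(X)\mid x']+O\big(2^{\ell D}\max\|\Delta^Df\|\big),$$
where, writing $W_v=W\cap B_v$,
$$c(W,y)=\prod_{v\in U}\Big(\mathbb P[\xi_{W_v}=y_{W_v}\mid\xi_v=y'_v]-\mathbb P[\xi_{W_v}=y_{W_v}\mid\xi_v=x'_v]\Big).$$

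The factor for $v$ vanishes if $W_v$ is empty. If $|W_v|=1$, it is at most $C2^{-\ell/2}\rho$ in absolute value, because $Q$ has spectral gap $1$. In every case it is at most $1$ in absolute value. Its squares, summed over choices with $|W_v|=i\ge1$, therefore total at most $C\rho^2K^{2(i-1)}$. Consequently,
$$\sum_{|W|=j}\sum_yc(W,y)^2\le C\rho^{2d}K^{2(j-d)}.$$

A set $W$ with a nonzero coefficient determines $U$. By Cauchy–Schwarz and Jensen's inequality,
$$\|\Delta^df'(x')\|\le C\sum_{j=d}^{D-1}\rho^dK^{j-d}\,\mathbb E\big[\|\Delta^jf(X)\|\,\big|\,x'\big]+Cn^{d/2}2^{\ell D}\max\|\Delta^Df\|.$$
Take the maximum and the $L^2$ norm of this inequality. Since $K\eta\le1$, the sum contributes at most $C(\rho\eta)^d$ and $CA(\rho\eta)^d$, respectively.

The last term is at most $Cn^{d/2}\eta^d\eta_0^{D/2-d}$. We have $n\le k$, $A\ge1/k$ and $\rho\ge\eta_0^{1/2}$. So this term is at most $CA(\rho\eta)^d$ for a large enough $D$, depending only on $d$ and $c$. ∎

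**Proof of Theorem 5:** We may assume $\varepsilon<1/2$. Let $|F|\le1$ and $\kappa_s=(1-s)\kappa+s\kappa'$. Draw the sites from $\mu_{\kappa_s}$, and define $f(x)=P_{k-1}F(\phi(x))$ with respect to this distribution. Let $\bar f$ be its conditional mean given the roots. Then
$$\frac d{ds}\,\mathbb EF(S_k)=k\sum_{y\in\Phi^M}\big(\kappa'(y)-\kappa(y)\big)\bar f(y).$$

A weighted geometric mean of the two bounds in Proposition 2 gives
$$(\mathbb E\|\Delta^df\|^2)^{1/2}\le C_dk^{-1/2+\varepsilon}k^{-2\varepsilon cd}.$$
Proposition 3 therefore applies with $A=k^{-1/2+\varepsilon}$, and with $2\varepsilon c$ in place of $c$.

For any $y^0\in\Phi^M$, write $\bar f(y)=\sum_W\Delta_W^y\bar f(y^0)$. The terms with $|W|\le1$ integrate to zero against $\kappa'-\kappa$, since the marginals agree. Hence
$$\Big|\frac d{ds}\,\mathbb EF(S_k)\Big|\le Ck\|\kappa-\kappa'\|_1\sum_{d=2}^M\|\Delta^d\bar f(y^0)\|.$$
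Average over $y^0\sim\kappa_s$. As $\Theta\le1$, Proposition 3 bounds the sum by $CA\Theta$. Integrating over $s\in[0,1]$ finishes the proof. ∎

**Proof of Proposition 4:** For $z\in\mathbb Z^{\mathcal E}$, let $\|z\|_*$ be the total variation distance between $S_m$ and $S_m+z$. This function is symmetric and subadditive.

Since the sites are independent, their mutual informations with $S_{m+1}$ satisfy
$$(m+1)\,I(x^1;S_{m+1})\le H(S_{m+1})\le Cn^r\log m.$$
By Pinsker's inequality, the law of $S_m+\phi(x)$ for fixed $x$ is within total variation $\delta=C(n^r\log m/m)^{1/2}$ of the law of $S_{m+1}$, on average over $x\sim\mu$. For $|U|\le r$, the law of $x^{U\to y}$ is that of $x$ conditioned on $J_U=y$, an event of probability at least $p^r$. Thus
$$\mathbb E\|\phi(x^{U\to y})-\phi(x^{U\to0})\|_*\le C\delta.$$

Let $e$ be an entry with leaves $U$ and states $y$. Let $x[W]$ agree with $y$ on $W$, with $0$ on $U\setminus W$, and with $x$ elsewhere. Then
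$$\sum_{W\subseteq U}(-1)^{|U\setminus W|}\phi(x[W])=e+\sum_{e'\supsetneq e}c_{e'}(x)\,e',\qquad c_{e'}(x)\in\{0,1\}.$$
For some $x$, the left side has $\|\cdot\|_*\le C\delta$. Hence $\|e\|_*\le C\delta+\sum_{e'\supsetneq e}\|e'\|_*$, and downward induction on $|e|$ gives $\|e\|_*\le Cn^{r-|e|}\delta$. Now use $\|\partial_{\pm e}P_mF\|_\infty\le2\|e\|_*\|F\|_\infty$ and sum the squares over the $O(n^r)$ entries. This proves the first assertion.

In the proof of Proposition 2, we now have $|z_W|_\omega\le Cn^r$, and $c_B\neq0$ forces $|B|\ge d/r$. So (9) holds with $d/r$ in place of $d/2$, and with $n^{5r}(\log k)/k$ in place of $n/k$. This ratio is at most $Ck^{-1/7}$ when $k\ge n^{6r}$. The rest of that proof, and the proof of Theorem 5, are unchanged. ∎

**Proof of Lemma 5:** For distinct vertices at height $j$ and distance $\tau$, the product of the two statistics has mean $\langle\nu_j,e^{\tau Q}\nu_j\rangle_\pi$. Siblings have $\tau=2g_{j+1}$, and all other pairs have $\tau\ge2g_{j+1}+2g_{j+2}$.

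Expanding $\nu_j$ in eigenvectors of $Q$ shows that the mean for siblings exceeds every other mean by at least $c\min(g_{j+2},1)\operatorname{Var}_\pi\nu_j\ge c\delta$. The products are uniformly subexponential, and $\delta\le C$. Apply Bernstein's inequality and a union bound over the $O(n^2)$ pairs of true subtrees. With probability $1-o(1)$, all empirical means are within $c\delta/3$ of their expectations. By induction on $j$, all pairings are then correct. ∎

**Proof of Lemma 6:** The formula for $\nu_j$ follows from $e^{g'Q}\nu=e^{-g'}\nu$. Reveal the states from the top down to height $j_0$, one vertex at a time, and then reveal the leaves of each subtree of height $j_0$.

In the Doob martingale of $T_j$, a vertex at height $j_0+i$ contributes an increment of size at most $C2^{-(j-j_0)/2}(2e^{-g'})^i$. Each final subtree contributes at most $C2^{-(j-j_0)/2}$. The squares of these bounds sum to at most $C\sum_{i\ge0}(2e^{-2g'})^i<\infty$. Apply Azuma's inequality. ∎

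**Proof of Lemma 7:** Let $Y(x)=(\mathbf 1\{x_a=s\})_{a\in[n],s\in\Phi}$. The correlation matrices determine $\sum_iY(x^i)Y(x^i)^\top$, and hence the span of the vectors $Y(x^i)$. The rule outputs every $x$ with $Y(x)$ in this span. The sites are distinct except with probability at most $k^2(1-p)^n$, so it remains to exclude spurious outputs.

A spurious $x$ satisfies $Y(x)=\sum_{i\in I}c_iY(x^i)$, with $|I|\ge2$, nonzero coefficients and linearly independent vectors. These vectors remain independent on some set $U$ of $k$ leaves. The coefficients are then determined by $(I,U,x_U)$ and the alignment on $U$. There are at most $2^k\binom nkq^k$ choices of $(I,U,x_U)$.

Fix one choice, and condition on all the vectors $x^\circ$ and on the alignment on $U$. For each $b\notin U$, the sum $\sum_{i\in I}c_i\mathbf 1\{x^i_b=1\}$ must lie in $\{0,1\}$. Varying two of its indicators produces at least three distinct values. So this event has probability at most $1-p^2$, independently over $b$. The union bound $2^k\binom nkq^k(1-p^2)^{n-k}$ tends to $0$ for $k\le cn$. ∎

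**Proof of Lemma 8:** Let $\Phi=\mathbb F_2^m$ and $N=10m$. For fixed $K$ and large $m$, random vectors $v_1,\dots,v_N$ have both of the following properties with high probability:

- every nonzero linear form equals $1$ on at least $N/4$ of them;
- any $4K$ of them are linearly independent.

The failure probabilities are at most $2^me^{-N/8}$ and $(N+1)^{4K}2^{-m}$. Fix such vectors.

Let the chain add each $v_j$ at rate $1/N$, and add a uniform element at rate $1/N$. Its spectral gap is at least $1/2$. After normalization, each edge therefore carries a Poisson number of jumps with mean at most $4g$.

Call a vertex *clean* if the edges in the five levels below it carry at most $K$ jumps, none uniform and all with distinct indices $j$. Choosing $K$ and then $m$ large, a vertex is clean with probability at least $199/200$. Call leaves *good*. Call a vertex at height $3,6,\dots$ good if it is clean and at least seven of its eight great-grandchildren are good. Since $\frac1{200}+\binom82\frac1{100^2}\le\frac1{100}$, induction shows that each such vertex is good with probability at least $0.99$.

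We estimate states recursively, starting from the observed leaves. Given estimates $z_1,\dots,z_8$ at the great-grandchildren, call $z$ *admissible* if, for seven values of $i$, there are sets $A_i\subseteq[N]$ such that
$$z_i=z+\sum_{j\in A_i}v_j,\qquad|A_i|\le K,$$
and no index lies in more than four of these sets. Output any admissible $z$, or $0$ if there is none.

We claim that the error at a good vertex is a sum of jumps from the two levels below it. By induction the true state is admissible, with $A_i$ consisting of the jumps on the path to the $i$th great-grandchild together with the error there. Let $z$ be admissible with sets $A'_i$. For at least six values of $i$, the set $A_i\triangle A'_i$ represents the error of $z$. By linear independence it is the same set for all of them. Each of its elements lies in at most four of the $A_i'$, and so in at least two of the $A_i$. It is therefore a jump in the top two levels, as claimed.

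Thus, given any root state, the error is a sum of at most $K$ of the $v_j$ with probability at least $0.99$. For large $m$, there are two states whose difference is not a sum of at most $2K$ of the $v_j$. The estimator distinguishes these states at every height divisible by $3$, and monotonicity covers the other heights. ∎

**Proof of Theorem 2:** Fix $M=2^{h_0}\geq4$, and condition on the $M$ labeled subtrees of height $h-h_0$. The tree above them is uniform among $N_M$ topologies, where $N_M\to\infty$ as $M\to\infty$. Each topology gives a root distribution $\kappa$ with marginals $\pi$, and $\Theta\le Cn^{-\gamma}$.

Apply Theorem 5, or Proposition 4 for local methods, with a small $\varepsilon'\le\varepsilon$. Any two of the $N_M$ laws of the counts are at distance at most $Ck^{1/2+\varepsilon'}n^{-\gamma}=o(1)$. The success probability is therefore at most $1/N_M+o(1)$. Let $M\to\infty$. ∎

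**Proof of Theorem 3:** Take two root states that witness reconstructibility. Let $T_j$ be the indicator that the first has the larger likelihood given the leaves of a subtree of height $j$. This statistic is bounded and invariant under automorphisms, and $\operatorname{Var}_\pi\nu_j\ge c$. By Lemma 5, a holistic method solves $\mathbb{HY}^g$ for all $k\ge C\log n$. That method is symmetric in the sites, so Lemma 7 turns it into a distance method for $k\le cn$.

The failure in the second row is Theorem 2.

For the third row, let $\nu$ be an eigenvector with $Q\nu=-\nu$. Apply Lemma 6 with $j_0=0$ and $T=\nu(x_a)$. Then $\operatorname{Var}_\pi\nu_j\ge cn^{-\gamma}$, so Lemma 5 applies when $k\ge Cn^{2\gamma}\log n$. The empirical means used by the algorithm are $2^{-j}\sum_{a,b}\nu^\top\widehat F^{ab}\nu$, with $a$ and $b$ ranging over the leaves of the two subtrees. This is the distance averaging of [Roc09], and it is a distance method.

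The last two assertions follow from Theorem 1, since $\ln2=2g^*$, and from Lemma 8. ∎

**Proof of Theorem 4:** In both constructions below, we compare two trees that have the same four subtrees of height $h-2$ but pair them differently. For part 2, it suffices to show that the two laws of the $r$-local counts are at total variation distance $o(1)$.

*General $Q$.* Let $g_j=g$ for $j<h$, let $g_h=n^{-6r-1}$, and put $\beta=12r+2$. Lemma 5, with the likelihood statistics from the previous proof, gives part 1.

Both root distributions are within $Cg_h$ of the one obtained by contracting the central edge. Hence $\|\kappa-\kappa'\|_1\le Cn^{-6r-1}$. For $k\le n^{6r}$, even the full alignments are at distance at most $Ckn^{-6r-1}=o(1)$. For $n^{6r}\le k\le n^{\beta+2\gamma-\varepsilon}$, Proposition 4 gives distance at most $Ck^{1/2+\varepsilon'}n^{-\gamma-\beta/2}$, which is $o(1)$ for small $\varepsilon'$.

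*Equal-input $Q$.* Choose $\delta\in(0,1)$ with $2\gamma\delta\le\varepsilon/2$. Choose an integer $L$ with $\delta(Lg/\ln2-1)\ge6r+1$. Give the top $h_2=\lceil\delta h\rceil$ levels length $Lg$, and the remaining $h_1=h-h_2$ levels length $g$. Put $\beta=2\delta(Lg/g^*-1)$, so that $(2e^{-2Lg})^{h_2}$ is of order $n^{-\beta/2}$.

Use the likelihood statistics up to height $h_1$. Center the statistic at that height. Its conditional mean then satisfies $Q\nu=-\nu$, as every centered function does in an equal-input model. Above height $h_1$, average it as in Lemma 6. Then $\operatorname{Var}_\pi\nu_j\ge cn^{-\beta/2}$ for all $j$, and Lemma 5 gives part 1.

For part 2, couple the two models by using the same copying and redrawing variables below the four subtree roots. A site can differ only if a path of copying edges joins one of these roots to a vertex at height $h_1$. This has probability at most $C(2e^{-Lg})^{h_2}\le Cn^{-6r-1}$, which settles the range $k\le n^{6r}$.

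For larger $k$, apply Proposition 4 with $\Theta\le Cn^{-\beta/2-\gamma(1-\delta)}$. The distance is $o(1)$ for all $k\le n^{\beta+2\gamma(1-\delta)-\varepsilon/2}$, and this range includes $k\le n^{\beta+2\gamma-\varepsilon}$. ∎
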